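\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{On K-stability and fundamental forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at a very general point of any polarised variety, the blow-up of the point computes the local stability threshold if and only if the fundamental forms satisfy a Hilbert--Mumford criterion. The same method gives a criterion, in terms of lines, for a Fano complete intersection to admit a K\"ahler--Einstein metric.
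\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold is K-stable, and so admits a K\"ahler--Einstein metric, as soon as its stability threshold exceeds one \cite{FO,BJ,CDS,GT}. The threshold is an infimum over all divisors on all birational models, which makes it hard to bound from below. Covering arguments \cite{AGP,RD,LZ} avoid this difficulty, but they require symmetry. In this paper we show that, at points where the jets of sections behave generically, the infimum is bounded below by one over weighted flags in a single tangent space.

Let $(X,L)$ be a polarised variety of dimension $n$ and let $x$ be a smooth point. The leading terms at $x$ of the sections of $kL$ form subspaces $W_{k,j}\subset\Sym^jT_x^*X$, the \emph{fundamental forms}. We call $x$ \emph{ordinary} if each $W_{k,j}$ has the dimension that it has at a general point. A very general point is ordinary. A weighting $a$ of $T_x^*X$ has a total weight $|a|$, and gives the fundamental forms an asymptotic Hilbert--Mumford weight $S_x(a)$. Precise definitions are in Section \ref{prelim}.

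\begin{theorem}\label{main}
Let $x$ be an ordinary point of $(X,L)$, and let $E$ be a prime divisor over $X$ whose centre contains $x$. Then there is a weighting $a$ of $T_x^*X$ with $|a|=A(E)$ and $S(E)\le S_x(a)$. In particular the local stability threshold satisfies
\[\delta_x(L)\ \ge\ \inf_a\frac{|a|}{S_x(a)}.\]
\end{theorem}

No assumption is made on the canonical class or on the divisor $E$. Write $E_x$ for the exceptional divisor of the blow-up of $x$.

\begin{corollary}\label{blowup}
At an ordinary point, $\delta_x(L)=n/S(E_x)$ if and only if the fundamental forms at $x$ are asymptotically semistable.
\end{corollary}

The closest earlier result is the adjunction theorem of Abban--Zhuang \cite{AZ1}. Applied to $E_x$, it bounds $\delta_x(L)$ using the stability threshold of the linear series $W_{\bullet,\bullet}$ on $\pr^{n-1}$. That is again an infimum over all divisorial valuations, whereas Theorem \ref{main} needs only linear ones. Fundamental forms are classical \cite{GH}, and Wronskian estimates like the one in our proof are familiar from value distribution theory.

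Our application concerns a smooth Fano complete intersection $X\subset\pr^{n+c}$ of degrees $d_1,\dots,d_c\ge2$. Set
\[e=\sum_{l=1}^c(d_l-1),\qquad r=n+1-e,\qquad h=\sum_{l=1}^c\Big(1+\frac12+\dots+\frac1{d_l-1}\Big),\]
so that $-K_X=rH$. The lines in $X$ through $x$ determine a cone $C_x\subset T_xX$ of dimension at least $r-1$. For $0\le t\le r-1$, call $x$ \emph{$t$-regular} if every linear subspace of $T_xX$ of codimension $t$ meets $C_x$ in dimension $r-1-t$. Conditions of this kind, and the hypertangent divisors that we use to exploit them, come from Pukhlikov's work on birational rigidity \cite{AP}.

\begin{theorem}\label{ci}
If $x\in X$ is $t$-regular, then
\[\frac{n+1}{r\,\big(1+\frac{h}{t+1}\big)}\ \le\ \delta_x(-K_X)\ \le\ \frac{n+1}{r\,\big(1+\frac hn\big)}.\]
If every point is $t$-regular and $(t+1)e>rh$, then $X$ is K-stable and admits a K\"ahler--Einstein metric.
\end{theorem}

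For example, a general Fano hypersurface of index $r\gg\sqrt{n\log n}$ has stability threshold $(1+o(1))(n+1)/r$, uniformly in its degree (Example \ref{general}).

Every smooth Fano complete intersection other than a linear space or a quadric is expected to be K-stable. This is known for a general member of each family \cite{CDD}, by an argument that gives no estimate of the threshold. For all smooth members it is known in index one when $n\ge10c$ \cite{ZZ}, for intersections of two quadrics \cite{AGP}, and for index one hypersurfaces in quadrics \cite{YH}. For hypersurfaces in projective space it is known when $r\le 2$ or $n\ge r^3$ \cite{KF,AZ1,AZ2}, and when $d\le4$ or $n\le 2d$; see \cite{LX} and the references there. We do not prove the general conjecture. Theorem \ref{ci} gives an explicit sufficient condition, but it says nothing at points that lie on too many lines (Example \ref{fermat}).

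\

\noindent{\bf Notation and conventions:} Varieties are normal, projective and defined over $\C$. Tensor powers of line bundles are written additively. For a multi-index $\alpha$ we write $|\alpha|=\sum\alpha_i$.

\section{Preliminaries on K-stability}\label{prelim}

Let $L$ be an ample line bundle on $X$, and put $R_k=H^0(X,kL)$ and $N_k=\dim R_k$. We only consider prime divisors $E$ over $X$ whose centre meets the smooth locus.

\begin{definition}
The \emph{log discrepancy} of a prime divisor $E\subset Y\to X$ is $A(E)=1+\ord_EK_{Y/X}$. Its \emph{expected vanishing order} is
\[S(E)=\lim_{k\to\infty}\frac1{kN_k}\max\sum_{i=1}^{N_k}\ord_E(s_i),\]
where the maximum is over all bases $(s_i)$ of $R_k$. The \emph{local stability threshold} $\delta_x(L)$ at a smooth point $x$ is the infimum of $A(E)/S(E)$ over those $E$ whose centre contains $x$.
\end{definition}

The limit exists by \cite{BJ}. We have $\delta_x(rL)=\delta_x(L)/r$, and $A$ and $S$ extend homogeneously to multiples of $\ord_E$. The following is all that we need about K-stability.

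\begin{theorem}\cite{FO,BJ,CDS,GT}\label{criterion}
Let $X$ be a Fano manifold with $\delta(X):=\inf_x\delta_x(-K_X)>1$. Then $X$ is K-stable and admits a K\"ahler--Einstein metric.
\end{theorem}

Fix a smooth point $x$ and a trivialisation of $L$ near $x$. Let $R_k^j(x)\subset R_k$ consist of the sections vanishing to order at least $j$ at $x$.

\begin{definition}
The \emph{fundamental forms} at $x$ are the subspaces
\[W_{k,j}=R_k^j(x)/R_k^{j+1}(x)\subset\Sym^jT_x^*X.\]
The point $x$ is \emph{ordinary} if, for all $k$ and $j$, the function $y\mapsto\dim R_k^j(y)$ on the smooth locus takes its minimum at $x$.
\end{definition}

Each of these countably many conditions is open and non-empty, so a very general point is ordinary.

\begin{definition}
A \emph{weighting} $a$ of $T_x^*X$ is a basis $u_1,\dots,u_n$ together with real numbers $a_1\ge\dots\ge a_n\ge0$, not all zero. We put $|a|=\sum a_i$. A subspace $W\subset\Sym^jT_x^*X$ has a Pl\"ucker coordinate $p_\Gamma$ for each set $\Gamma$ of $\dim W$ monomials $u^\alpha$, and we define
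\[\wt_a(W)=\min\Big\{\sum_{\alpha\in\Gamma}a\cdot\alpha\ :\ p_\Gamma\ne0\Big\},\qquad S_x(a)=\lim_{k\to\infty}\frac1{kN_k}\sum_j\wt_a(W_{k,j}).\]
The fundamental forms are \emph{asymptotically semistable} if $nS_x(a)\le|a|\,S(E_x)$ for every weighting $a$.
\end{definition}

\begin{remark}\label{remarks}
The limit exists by Theorem \ref{okounkov} below. We use the following elementary facts.
\begin{itemize}
\item Order the monomials first by $|\alpha|$, then by $a\cdot\alpha$, then lexicographically. The minimum defining $\wt_a(W)$ is attained when $\Gamma$ is the set of smallest monomials of the non-zero elements of $W$.
\item The number $\wt_a(W)$ is the sum of the jumping numbers of the filtration that $a$ induces on $W$. It therefore depends only on the $a_i$ and the flag $\langle u_1\rangle\subset\langle u_1,u_2\rangle\subset\cdots$.
\item For fixed $a_i$, it is upper semicontinuous in the flag and in $W$, because $p_\Gamma\neq 0$ is an open condition.
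\item If all $a_i=1$, then $S_x(a)=S(E_x)$. Thus asymptotic semistability is the limit of the Hilbert--Mumford inequalities for the action of $SL(T_xX)$ on the tuples $(W_{k,j})_j$.
\end{itemize}
\end{remark}

Lift $u_1,\dots,u_n$ to local coordinates at $x$. For $0\neq s\in R_k$, let $\nu(s)$ be the exponent of the smallest monomial in the Taylor series of $s$. Let $\Delta_k$ be the convex hull of the $N_k$ points $\nu(s)/k$, and let $\Delta$ be the closure of $\bigcup_k\Delta_k$.

\begin{theorem}\cite{SB,BC,BJ}\label{okounkov}
The set $\Delta$ is a convex body. As $k\to\infty$, the points $\nu(s)/k$ equidistribute in $\Delta$ and $\operatorname{vol}(\Delta\setminus\Delta_k)\to0$. For a divisorial valuation $v$, let $G_v$ be the least upper semicontinuous concave function on $\Delta$ with $G_v(\nu(s)/k)\ge v(s)/k$ for all $k$ and all $0\neq s\in R_k$. Then $S(v)$ is the mean value of $G_v$.
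\end{theorem}

In particular $S_x(a)$ is the mean value of $a\cdot\alpha$ over $\Delta$, and $S(E_x)$ is the mean value of $|\alpha|$.

\section{Proofs of the main theorems}

Let $x$ be ordinary, and let $E\subset Y\to X$ be a prime divisor on a smooth model, whose centre $Z$ contains $x$. We attach a weighting to $E$ at its generic point, compare it with $\ord_E$ using a Wronskian, and then specialise to $x$.

Fix $k$. Since $x$ is ordinary, the jet maps $R_k\otimes\scO_X\to J^{j-1}(kL)$ all have constant rank on a neighbourhood $U_k$ of $x$. Only finitely many conditions are involved, as these maps are injective near $x$ for large $j$. Their kernels $\scR^j_k$ are subbundles of $R_k\otimes\scO_{U_k}$. The quotient $\scW_{k,j}=\scR^j_k/\scR_k^{j+1}$ is a subbundle of $\Sym^j\Omega_X$ with fibre $W_{k,j}$ at $x$. Note that $U_k$ contains the generic point of $Z$.

Let $\scO=\scO_{Y,E}$, a discrete valuation ring with fraction field $K=\C(X)$. Choose a uniformiser $z_1$, and units $z_2,\dots,z_n$ whose residues form a transcendence basis of $\C(E)$. Consider the free $\scO$-modules of rank $n$
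\[\Omega=\Omega_X\otimes\scO\ \subset\ \Omega^{\log}=\Omega_Y(\log E)\otimes\scO=\bigoplus_i\scO\,\frac{dz_i}{z_i}.\]
By the theory of elementary divisors, there are a basis $\epsilon_i$ of $\Omega^{\log}$ and integers $a_1\ge\dots\ge a_n\ge0$ such that the forms $u_i=z_1^{a_i}\epsilon_i$ are a basis of $\Omega$. Taking determinants gives
\[|a|=A(E).\]
The residues of the $u_i$ define a weighting of $\Omega\otimes\C(E)$.

\begin{lemma}\label{wronskian}
For every basis $s_1,\dots,s_{N_k}$ of $R_k$,
\[\sum_i\ord_E(s_i)\ \le\ \sum_j\wt_a\big(\scW_{k,j}\otimes\C(E)\big).\]
\end{lemma}

\begin{proof}
Use the trivialisation of $L$ near $x$ to view sections as elements of $\scO$. Put $D_\alpha=z^\alpha\partial_z^\alpha/\alpha!$. This is a polynomial with rational coefficients in the derivations $z_i\partial_{z_i}$, which preserve every ideal of $\scO$. Hence
\begin{equation}\label{order}
\ord_E(D_\alpha s)\ge\ord_E(s).
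\end{equation}
Extend $D_\alpha:R_k\to K$ to a $K$-linear form on $R_k\otimes_\C K$. These forms are rescaled Taylor coefficients at the generic point of $X$. So if $\sigma\in\scR^j_k\otimes K$, then $D_\alpha\sigma=0$ for $|\alpha|<j$, and the image of $\sigma$ in $\Sym^j\Omega\otimes K$ is $\sum_{|\alpha|=j}(D_\alpha\sigma)(dz/z)^\alpha$.

As the $\scR_k^j$ are subbundles, $R_k\otimes\scO$ has an $\scO$-basis $(\sigma_{j,b})$ such that, for each $j$, the $\sigma_{j,b}$ lie in $\scR^j_k\otimes\scO$ and map to a basis of $\scW_{k,j}\otimes\scO$. Let $M_j$ be a maximal minor of least order of the matrix $(D_\alpha\sigma_{j,b})_{|\alpha|=j,\,b}$, and let $\Gamma_j$ be its set of rows.

The least order of a maximal minor does not depend on the $\scO$-basis chosen for $\Sym^j\Omega^{\log}$. In the basis $(\epsilon^\alpha)$, the minor with rows $\Gamma$ is
\[z_1^{\sum_{\alpha\in\Gamma}a\cdot\alpha}\,p_\Gamma,\]
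where $p_\Gamma\in\scO$ is the Pl\"ucker coordinate of $\scW_{k,j}\otimes\scO$ in the basis $(u^\alpha)$. Considering only those $\Gamma$ for which $p_\Gamma$ is a unit, we find
\begin{equation}\label{minor}
\ord_EM_j\le\wt_a\big(\scW_{k,j}\otimes\C(E)\big).
\end{equation}

Now let $\alpha$ run over $\bigcup_j\Gamma_j$. The square matrix $(D_\alpha\sigma_{j,b})$ is block triangular, so its determinant is $\pm\prod_jM_j$. The bases $(\sigma_{j,b})$ and $(s_i\otimes1)$ differ by an element of $GL_{N_k}(\scO)$. Therefore, by \eqref{order},
\[\sum_j\ord_EM_j=\ord_E\det(D_\alpha s_i)\ge\sum_i\ord_E(s_i).\]
Together with \eqref{minor}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the bundle of complete flags in $T^*X$ over the smooth locus. The residues of the $u_i$ define a rational map $E\dashrightarrow F$. Let $\tilde Z$ be the closure of its image. As $F$ is proper over the smooth locus and $x\in Z$, the irreducible variety $\tilde Z$ contains a flag lying over $x$. With the numbers $a_i$, this flag gives a weighting $a$ of $T^*_xX$. It satisfies $|a|=A(E)$ and does not depend on $k$.

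For each $k$ and $j$, the function $\wt_a(\scW_{k,j})$ is upper semicontinuous on $F|_{U_k}$, by Remark \ref{remarks}. Its value at the generic point of $\tilde Z$ is thus at most $\wt_a(W_{k,j})$. Lemma \ref{wronskian} now gives
\[\sum_i\ord_E(s_i)\le\sum_j\wt_a(W_{k,j})\]
for every basis of $R_k$. Divide by $kN_k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
Since $A(E_x)=n$, we always have $\delta_x(L)\le n/S(E_x)$. If the fundamental forms are asymptotically semistable, Theorem \ref{main} gives the reverse inequality.

Conversely, suppose $nS_x(a)>|a|S(E_x)$. For a fixed basis, $S_x(a)$ is Lipschitz in $a$, so we may take the $a_i$ rational. By Theorem \ref{okounkov} we can fix $k$ such that
\[I:=\frac1{\operatorname{vol}\Delta}\int_{\Delta_k}a\cdot\alpha\ d\alpha\ >\ \frac{|a|}nS(E_x).\]
For rational $\varepsilon>0$, let $v$ be the monomial valuation at $x$ with weights $1+\varepsilon a_i$. It is divisorial, and $A(v)=n+\varepsilon|a|$. As $v\ge\ord_x$, we have $G_v(\alpha)\ge|\alpha|$ on $\Delta$.

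Choose a basis $(s_i)$ of $R_k$ with distinct values $\nu(s_i)$. For small $\varepsilon$ we have $v(s_i)=|\nu(s_i)|+\varepsilon a\cdot\nu(s_i)$ for all $i$. By concavity, $G_v(\alpha)\ge|\alpha|+\varepsilon a\cdot\alpha$ on $\Delta_k$. Hence $S(v)\ge S(E_x)+\varepsilon I$, and so $A(v)/S(v)<n/S(E_x)$.
\end{proof}

We turn to complete intersections, with $L=H$. Take affine coordinates centred at $x$, and split the equations of $X$ into homogeneous parts, $f_l=f_{l,1}+\dots+f_{l,d_l}$. For $2\le i\le d_l$, let $q_{l,i}\in\C[u_1,\dots,u_n]$ be the restriction of $f_{l,i}$ to $T_xX$. These $e$ forms cut out $C_x$. They are a regular sequence exactly when $x$ is $0$-regular, and a $t$-regular point is $0$-regular.

For any regular sequence $q=(q_{l,i})$ of forms of these degrees, set
\[B(q)=\C\big[x_0,\ u_1,\dots,u_n,\ q_{l,i}/x_0\big]\subset\C[x_0^{\pm1},u].\]
Give $x_0$ bidegree $(1,0)$ and each $u_b$ bidegree $(1,1)$. Putting $x_0=1$ identifies $B(q)_{k,j}$ with a space of forms of degree $j$.

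\begin{lemma}\label{forms}
The bigraded Hilbert series of $B(q)$ does not depend on $q$. If $x$ is $0$-regular, then $W_{k,j}=B(q)_{k,j}$, the point $x$ is ordinary, and $S(E_x)=(n+h)/(n+1)$.
\end{lemma}

\begin{proof}
In $\C[x_0,u,w_{l,i}]$, the element $x_0$ and the $x_0w_{l,i}-q_{l,i}$ form a homogeneous regular sequence, and so do so in any order. Thus $x_0$ is not a zero divisor modulo the $x_0w_{l,i}-q_{l,i}$, and the quotient by them is $B(q)$. Its Hilbert series is therefore
\[P(y,z)=\sum_{k,j}\dim B(q)_{k,j}\,y^kz^j=\frac1{(1-y)(1-yz)^n}\prod_{l=1}^c\prod_{i=2}^{d_l}\frac{1-y^iz^i}{1-y^{i-1}z^i}.\]
At $z=1$ the inner product telescopes. This gives
\[P(y,1)=\frac{\prod_l(1-y^{d_l})}{(1-y)^{n+c+1}}=\sum_kN_ky^k.\]

The hypertangent polynomial $f_{l,1}+\dots+f_{l,i-1}$ is a section of $(i-1)H$. On $X$ it equals $-(f_{l,i}+\dots+f_{l,d_l})$, so $q_{l,i}\in W_{i-1,i}$. Also $1\in W_{1,0}$ and $u_b\in W_{1,1}$. Hence $B(q)_{k,j}\subset W_{k,j}$. Equality holds because, summed over $j$, both sides have dimension $N_k$. So the dimensions of the fundamental forms are constant on the open set of $0$-regular points, and these points are ordinary.

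Finally, as $y\to1$,
\[\partial_z\log P\big|_{z=1}\sim\frac1{1-y}\Big(n+\sum_{l,i}\big(\tfrac i{i-1}-1\big)\Big)=\frac{n+h}{1-y}.\]
On the other hand $\sum_jj\dim W_{k,j}\sim S(E_x)\,kN_k$, and $N_k$ is eventually a polynomial of degree $n$. So the left hand side is also asymptotic to $(n+1)S(E_x)/(1-y)$.
\end{proof}

\begin{lemma}\label{linear}
If $x$ is $t$-regular, then every weighting satisfies
\[(n+1)S_x(a)\le|a|+h\,a_{t+1}.\]
\end{lemma}

\begin{proof}
For $\tau\in\C$, put $q^\tau=q(\tau u_1,\dots,\tau u_t,u_{t+1},\dots,u_n)$. This is a regular sequence for $\tau\ne0$. It is also regular for $\tau=0$, by $t$-regularity applied to the subspace $\{u_1=\dots=u_t=0\}$. By Lemma \ref{forms}, the spaces $B(q^\tau)_{k,j}$ form an algebraic family of constant dimension. For $\tau\ne0$ they arise from $W_{k,j}$ by rescaling the variables, which preserves $\wt_a$. By semicontinuity,
\[\wt_a(W_{k,j})\le\wt_a\big(B(q^0)_{k,j}\big).\]

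Let $\Gamma_k$ be the set of exponents of the smallest monomials of the non-zero elements of $\bigoplus_jB(q^0)_{k,j}$. It has $N_k$ elements. Put
\[m_b=\sum_{\alpha\in\Gamma_k}\alpha_b,\qquad m=\sum_{p\ge1}N_{k-p}.\]
Multiplication by $u_b^p$ embeds $\Gamma_{k-p}$ in $\{\alpha\in\Gamma_k:\alpha_b\ge p\}$, so $m_b\ge m$. For $b\le t$ the forms $q^0$ do not involve $u_b$. Then $B(q^0)$ is a polynomial ring in $u_b$ over a subring not involving $u_b$, so this embedding is a bijection and $m_b=m$. By Remark \ref{remarks},
\[\sum_j\wt_a\big(B(q^0)_{k,j}\big)=|a|\,m+\sum_{b>t}a_b(m_b-m)\le|a|\,m+a_{t+1}\Big(\sum_bm_b-nm\Big).\]
Now $m\sim kN_k/(n+1)$. By Lemma \ref{forms},
\[\sum_bm_b=\sum_jj\dim W_{k,j}\sim\frac{n+h}{n+1}\,kN_k.\]
Dividing by $kN_k$ and letting $k\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
The upper bound is $A(E_x)/(rS(E_x))$, computed by Lemma \ref{forms}. As $a_{t+1}\le|a|/(t+1)$, the lower bound follows from Theorem \ref{main} and Lemmas \ref{forms} and \ref{linear}. Since $n+1=r+e$, the lower bound exceeds one exactly when $(t+1)e>rh$. Theorem \ref{criterion} then applies.
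\end{proof}

\section{Examples}

We keep the notation of Theorem \ref{ci}.

\begin{example}[Small values of $t$]
A point is $0$-regular when the lines through it have the expected dimension $r-2$. For $r\ge2$, it is $1$-regular when in addition no component of $C_x$ lies in a hyperplane of $T_xX$. If the first condition holds everywhere, $X$ is K-stable for $r<e/h$. If the second holds everywhere, $X$ is K-stable for $r<2e/h$.
\end{example}

\begin{example}[General complete intersections]\label{general}
We claim that every point of a general $X$ is $t$-regular if
\[\binom{r-t+1}2>n+t(n-t).\]
The count is of the type used in \cite{AP}. Fix a point $x$, the linear parts of the equations at $x$, and a subspace $\Lambda\subset T_xX$ of codimension $t$. The restrictions $q_{l,i}|_\Lambda$ then range over all tuples of forms of the given degrees. If they are not a regular sequence, consider the first form at which regularity fails. It vanishes on a component of the zero set of its predecessors, which is a cone of dimension at least $r-t$. By Noether normalisation, this imposes at least $\binom{r-t+1}2$ conditions on a form of degree at least two. On a given $X$, the pairs $(x,\Lambda)$ depend on $n+t(n-t)$ parameters. The claim follows.

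If $r^2>32n$ we may take $t=\lfloor r^2/4n\rfloor$. Indeed $t\le r/4$, so the left hand side is at least $9r^2/32$, while the right hand side is at most $n+r^2/4$. Thus a general $X$ with $r^2>32n$ satisfies
\[\frac1{1+4nh/r^2}\ \le\ \frac{r}{n+1}\,\delta(X)\ \le\ \frac1{1+h/n}.\]
For a hypersurface $h\le1+\log n$, which gives the estimate stated in the introduction.
\end{example}

\begin{example}[Quadrics]
On a smooth quadric $h=1$, and the $W_{k,j}$ are invariant under the orthogonal group of $T_xX$. This group preserves no flag, so the tuples $(W_{k,j})_j$ are semistable by Kempf's theorem \cite{GK}. Corollary \ref{blowup} gives $\delta_x(H)=n$. This recovers the known value $\delta(X)=1$, and shows that the upper bound of Theorem \ref{ci} can be attained.
\end{example}

\begin{example}[Finite covers]
Let $X$ satisfy the hypotheses of the last assertion of Theorem \ref{ci}. By Dervan's theorem \cite{RD}, every smooth Fano cyclic cover of $X$ branched along a smooth member of $|-\lambda K_X|$, with $\lambda\ge1$, is again K-stable.
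\end{example}

\begin{example}[A case not covered]\label{fermat}
A Fermat hypersurface of degree $d\ge3$ has points at which the tangent hyperplane section is a cone. There $\dim C_x=n-1>r-1$. The tangent hyperplane vanishes to order $d$ at such a point, so the point is not ordinary. The $\scW_{k,j}$ are then no longer all subbundles, and \eqref{minor} can fail. Controlling the resulting error is what this method would need in order to treat all smooth complete intersections.
\end{example}

\end{document}
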